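\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\JJ}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ee}{\mathfrak e}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSU}{\operatorname{PSU}}

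\begin{document}
\title{Free CR distributions via a Bochner estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmalz and Slov\'ak proved that the free CR distributions of CR dimension
$n>1$ and codimension $n^2$ carry canonical Cartan connections modelled on
$\PSU(n+1,n)/P$, and they determined the fundamental invariants. We give an
elementary and self-contained proof of their theorem. One inequality,
obtained by counting rows and columns of block matrices, yields the
existence of the connection, its uniqueness and the list of invariants,
including the exception at $n=2$. Neither the general equivalence theorem
for parabolic geometries nor Kostant's theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A Levi non-degenerate real hypersurface in a complex space carries a
canonical Cartan connection, whose curvature measures how far it is from a
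quadric. In higher codimension the type of the Levi form usually varies
from point to point, and no single model is available. One of the
exceptions occurs for CR dimension $n$ and codimension $n^2$, where the
Levi form is as large as it can be. Schmalz and Slov\'ak \cite{SS} called
these structures free CR distributions. They showed that for $n>1$ there is
a unique regular normal Cartan connection, and that the only obstruction to
flatness is a trace-free torsion, joined by the Nijenhuis tensor if $n=2$.

The proof in \cite{SS}, like that for the real free distributions in
\cite{DS}, is an application of the theory of parabolic geometries. It
rests on the equivalence between regular infinitesimal flag structures and
normal Cartan geometries, see \cite{Ta, CSch} and \cite[Section 3.1]{CS}.
It also rests on Kostant's theorem \cite{Ko}, which describes
$H^1(\g_-,\g)$ and $H^2(\g_-,\g)$ in terms of highest weights and the Weyl
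group. The resulting weights are then translated into tensors. A separate
prolongation, with the cases $n=2$ and $n>2$ treated apart, gives a formula
for the torsion.

The purpose of this paper is to show that much less is needed. We do not
diagonalize the Laplacian on cochains, but only bound it from below. Each
matrix entry of a cochain gains one unit for every row in a lower block and
every column in an earlier block. Against each of these two counts it loses
at most one unit per argument. Since the outer blocks have size $n$, a
harmonic cochain with fewer than $n$ arguments has all its values in the
corner block $\g_{-2}$. The Nijenhuis tensor is the borderline case of two
arguments and $n=2$. With this estimate at hand, the connection is the
solution of one triangular system of equations in a local frame, and the
invariants are an orthogonal projection of the structure functions.

Several of the tools are classical. The Laplacian is Kostant's, and the
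identity \eqref{bochner} is an elementary part of the computation by which
he expresses it through Casimir operators. Discarding a non-negative part
of a Laplacian and estimating the rest is Bochner's method, applied to
cohomology with coefficients in a representation in \cite{MM, Ra}.
Normalization by increasing homogeneity and the use of the Bianchi identity
go back to Tanaka \cite{Ta}. We follow the form they take in
\cite[Section 3.1]{CS} and \cite{Ca}, shortened by fixing a Coulomb type
gauge. Our contribution is the estimate \eqref{count} and the observation
that it suffices for the whole theorem. Apart from linear algebra and the
definitions of Cartan geometry, we use only the fact that a solution of the
Maurer--Cartan equation is locally a pullback of the Maurer--Cartan form.

\section{The homogeneous model and harmonic cochains}

\subsection{The model in matrix units}
Let $n>1$. We label the coordinates of $\C^{2n+1}$ by three consecutive
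sets of indices
$$
I_1=\{1,\dots,n\},\qquad I_2=\{0\},\qquad I_3=\{1',\dots,n'\},
$$
and write $|a|=l$ for $a\in I_l$. Consider the Hermitian form with matrix
$$
\JJ=\begin{pmatrix}0&0&I\\0&1&0\\I&0&0\end{pmatrix}
$$
and its group $G=\PSU(n+1,n)=\operatorname{U}(n+1,n)/\operatorname{U}(1)$.
The Lie algebra $\g$ is the real form of $\mathfrak{sl}(2n+1,\C)$ fixed by
the conjugation $Y\mapsto-\JJ Y^*\JJ$. Giving the matrix unit $E_{ab}$ the
degree $|b|-|a|$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$. We put
$\g_-=\g_{-2}\oplus\g_{-1}$, $\pp_+=\g_1\oplus\g_2$ and
$\pp=\g_0\oplus\pp_+$. The complexification of $\g_-$ has the basis
$$
e_i=E_{0i},\qquad e_{\bar j}=-E_{j'0},\qquad
e_{i\bar j}=[e_i,e_{\bar j}]=E_{j'i},
$$
in which $e_{\bar j}$ is conjugate to $e_j$. The $e_i$ span an abelian
subalgebra $\ee$, and $\g_{-1}\otimes\C=\ee\oplus\bar\ee$. We equip
$\g_{-1}$ with the complex structure whose $(1,0)$-space is $\ee$. It
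identifies $\g_{-1}$ with the space of rows $z\in\C^n$ in the block $(2,1)$.

The homogeneous model is $Q=G/P$, where $P$ is the block upper triangular
subgroup. Each element of $P$ is uniquely of the form
\begin{equation}\label{P}
g_0\exp Z_1\exp Z_2,\qquad g_0=\diag(B,1,(B^*)^{-1}),\quad
B\in\GL(n,\C),\quad Z_r\in\g_r .
\end{equation}
The factor $g_0$ acts on $\g_{-1}$ by $z\mapsto zB^{-1}$, so these factors
form the full complex linear group of $\g_{-1}$.

\subsection{The Laplacian}
Let $C^k=\Lambda^k\g_-^*\otimes\g$. A cochain has \emph{homogeneity} $r$ if
the degree of its value exceeds the sum of the degrees of its arguments by
$r$. We write $C^k_r$ for the space of such cochains, $\ph_r$ for the
component of $\ph$ in it, and $C^k_{\ge r}$, $C^k_{>r}$ for the obvious sums.

The form $\tr(XY^*)$ is a real scalar product on $\g$, and it induces scalar
products on all $C^k$. We compute in the complexification, where the matrix
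units are orthonormal. Let $E_\al$ run through the matrix units in
$\g_-\otimes\C$. Denote by $\iota_\al$ the insertion of $E_\al$, by
$\ep_\al$ the exterior multiplication by the dual covector, and by
$\rho_\al$ the action of $\ad E_\al$ on the values. Then
$\ep_\al^*=\iota_\al$ and $\rho_\al^*=\ad E_\al^t$. The Lie algebra
differential is
$$
\partial=d_0+A,\qquad A=\sum_\al\ep_\al\rho_\al,
$$
where $d_0$ is the differential for trivial coefficients.

Let $\partial^*$ be its adjoint. The trace form identifies the $P$-modules
$(\g/\pp)^*$ and $\pp_+$, sending the covector dual to $E_\al$ to $E_\al^t$.
In these terms $\partial^*=A^*+d_0^*$ is given on $C^2$ by
$$
\partial^*(Z\wedge W\otimes X)=W\otimes[Z,X]-Z\otimes[W,X]+[Z,W]\otimes X .
$$
Thus $\partial^*$ is $P$-equivariant, and up to a constant factor it is the
usual codifferential of \cite[Section 3.1]{CS}. The operators $\partial$,
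$\partial^*$ and $\square=\partial\partial^*+\partial^*\partial$ preserve
homogeneity. The elements of $\ker\square=\ker\partial\cap\ker\partial^*$
are called \emph{harmonic}. They are orthogonal to $\im\partial$, and
$\ker\partial^*=\ker\square\oplus\im\partial^*$.

\begin{lem}\label{lem1}
A harmonic cochain of degree $k\le2$ has its values in $\g_{-2}$, except
that for $k=n=2$ it may also have components in
$\Lambda^2\ee^*\otimes\bar\ee$ and $\Lambda^2\bar\ee^*\otimes\ee$. In
particular, $\square$ is invertible on $C^0_r$ and $C^1_r$ for all $r\ge1$.
\end{lem}

\begin{proof}
Write $\{\ ,\ \}$ for the anticommutator, and $Y_-$, $Y_0$, $Y_+$ for the
strictly lower, diagonal and strictly upper block parts of a matrix $Y$.
From $\{\ep_\al,\iota_\be\}=\delta_{\al\be}$ we get
$$
\{A,A^*\}=\sum_\al\rho_\al^*\rho_\al
+\sum_{\al,\be}\ep_\al\iota_\be\ad[E_\al,E_\be^t].
$$
By Cartan's formula, $\{d_0,\iota_\ga\}$ is the coadjoint action of $E_\ga$,
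that is,
$$
\{d_0,\iota_\ga\}
=-\sum_{\al,\be}\tr\bigl([E_\ga,E_\al]E_\be^t\bigr)\ep_\al\iota_\be
=-\sum_{\al,\be}\tr\bigl(E_\ga[E_\al,E_\be^t]\bigr)\ep_\al\iota_\be .
$$
Since $\sum_\ga\tr(E_\ga Y)E_\ga^t=Y_+$, it follows that
$\{d_0,A^*\}=-\sum\ep_\al\iota_\be\ad\bigl([E_\al,E_\be^t]_+\bigr)$. The
adjoint $\{A,d_0^*\}$ is the same sum with $-$ in place of the subscript $+$.
Therefore
\begin{equation}\label{bochner}
\square=\{d_0,d_0^*\}+\sum_\al\rho_\al^*\rho_\al
+\sum_{\al,\be}\ep_\al\iota_\be\ad\bigl([E_\al,E_\be^t]_0\bigr).
\end{equation}
The first term is non-negative and we discard it. To estimate the other
two, we describe a $k$-cochain $\ph$ by its orthonormal coordinates
$\ph^S_{xy}$. Here $S$ is a set of $k$ positions $(a,b)$ with $|a|>|b|$,
which lists the arguments in some fixed order, and $(x,y)$ is the position
of an entry of the value.

\emph{The second term.} For any matrix $Y$ and $a\ne b$,
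$$
\|[E_{ab},Y]\|^2=\sum_y|Y_{by}|^2+\sum_x|Y_{xa}|^2
-2\Re\bigl(Y_{aa}\overline{Y_{bb}}\bigr).
$$
Sum this over $|a|>|b|$. The last terms give
$-2\Re\sum_{l>m}t_l\overline{t_m}$, where $t_1,t_2,t_3$ are the traces of the
diagonal blocks. For trace-free $Y$ this equals $\sum|t_l|^2\ge0$. So the
second term contributes at least $\sum(u_x+v_y)|\ph^S_{xy}|^2$ to
$\langle\square\ph,\ph\rangle$, where
$$
u_x=\#\{a:|a|>|x|\},\qquad v_y=\#\{b:|b|<|y|\}.
$$

\emph{The third term.} Let $\ph_{ab}$ be the matrix of $(k-1)$-forms
obtained by inserting $E_{ab}$ into $\ph$. The matrix $[E_{ab},E_{cd}^t]_0$
equals $\delta_{bd}E_{ac}-\delta_{ac}E_{db}$ if $(a,b)$ and $(c,d)$ lie in
the same block, and vanishes otherwise. Fix a block $I_l\times I_m$ with
$l>m$, and let $a,c\in I_l$ and $b,d\in I_m$, while $x,y$ are arbitrary.
The contribution of this block is
\begin{align*}
&\sum_{a,b,c}\langle[E_{ac},\ph_{cb}],\ph_{ab}\rangle
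-\sum_{a,b,d}\langle[E_{db},\ph_{ad}],\ph_{ab}\rangle\\
&\qquad=\sum_{b,y}\Bigl\|\sum_a(\ph_{ab})_{ay}\Bigr\|^2
-\sum_{a,b,c,x}\langle(\ph_{cb})_{xa},(\ph_{ab})_{xc}\rangle\\
&\qquad\quad+\sum_{a,x}\Bigl\|\sum_b(\ph_{ab})_{xb}\Bigr\|^2
-\sum_{a,b,d,y}\langle(\ph_{ad})_{by},(\ph_{ab})_{dy}\rangle\\
&\qquad\ge-\sum_{a,b,c,x}\|(\ph_{ab})_{xc}\|^2
-\sum_{a,b,d,y}\|(\ph_{ab})_{dy}\|^2,
\end{align*}
by the Cauchy--Schwarz inequality. Now
$\|(\ph_{ab})_{xy}\|^2=\sum_{S\ni(a,b)}|\ph^S_{xy}|^2$. Hence an argument
$(a,b)\in S$ lowers the coefficient of $|\ph^S_{xy}|^2$ by one if $|b|=|x|$,
and by one if $|a|=|y|$. We have proved
\begin{equation}\label{count}
\langle\square\ph,\ph\rangle\ \ge\
\sum_{S,x,y}\bigl((u_x-u^S_x)+(v_y-v^S_y)\bigr)\,|\ph^S_{xy}|^2,
\end{equation}
where $u^S_x=\#\{(a,b)\in S:|b|=|x|\}$ and
$v^S_y=\#\{(a,b)\in S:|a|=|y|\}$.

For $|x|=1,2,3$ we have $u_x=n+1,n,0$ and $u^S_x\le k,k,0$, respectively.
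As $k\le2\le n$, the difference $u_x-u_x^S$ is non-negative. It vanishes
only if $|x|=3$, or if $|x|=k=n=2$ and both arguments lie in $\bar\ee$. In
the same way $v_y-v^S_y$ is non-negative, and it vanishes only if $|y|=1$,
or if $|y|=k=n=2$ and both arguments lie in $\ee$. For harmonic $\ph$, both
differences must vanish whenever $\ph^S_{xy}\ne0$. This is the first claim.
The second follows because cochains of degree $0$ or $1$ with values in
$\g_{-2}$ have no components of positive homogeneity.
\end{proof}

\subsection{Harmonic two-cochains}
A real cochain $\tau\in\Hom(\g_{-1}\otimes\g_{-2},\g_{-2})\subset C^2_1$ is
determined by the complex numbers $\tau^{i\bar j}_{rs\bar t}$ in
$$
\tau(e_r,e_{s\bar t})=\tau^{i\bar j}_{rs\bar t}\,e_{i\bar j},
$$
and these may be arbitrary. From now on we sum over repeated upper and
lower indices. Let $\mathcal T$ be the space of those $\tau$ which are
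symmetric in $r,s$ and totally trace-free. For $n=2$, let
$\mathcal N\subset C^2_1$ consist of the real elements of
$(\Lambda^2\ee^*\otimes\bar\ee)\oplus(\Lambda^2\bar\ee^*\otimes\ee)$. For
$n>2$ put $\mathcal N=0$.

\begin{lem}\label{lem2}
The space of harmonic cochains in $C^2_{\ge1}$ is
$\mathcal T\oplus\mathcal N$.
\end{lem}

\begin{proof}
Let $n=2$ and $\nu\in\Lambda^2\ee^*\otimes\bar\ee$. Then $d_0\nu=0$ because
$d_0$ kills $\g_{-1}^*$, and $d_0^*\nu=0$ because $\ee$ is abelian. Further,
$A\nu\in\Lambda^3\ee^*\otimes\g_{-2}=0$, and $A^*\nu=0$ because
$[E_{i0},E_{j'0}]=0$. So $\mathcal N$ is harmonic.

By Lemma \ref{lem1}, it remains to examine homogeneous cochains $\tau$ with
values in $\g_{-2}$. For these $A\tau=0$, and the possible positive
homogeneities are $1$ and $2$. In homogeneity $2$ we have
$\tau\in\Hom(\Lambda^2\g_{-2},\g_{-2})$ and
$\partial\tau(X,Y,W)=-\tau([X,Y],W)$ for $X,Y\in\g_{-1}$, $W\in\g_{-2}$.
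Thus $\partial\tau=0$ forces $\tau=0$.

In homogeneity $1$, the only components of $\partial\tau$ are
$$
\partial\tau(e_r,e_s,e_{\bar t})=\tau(e_r,e_{s\bar t})-\tau(e_s,e_{r\bar t})
$$
and their conjugates. So $\tau$ is closed exactly if it is symmetric in
$r,s$. Next, $d_0^*\tau=0$ since $[\g_1,\g_2]=0$, and hence
$\partial^*\tau(X)=\sum_\al[E_\al^t,\tau(E_\al,X)]$. This gives
$$
\partial^*\tau(e_r)=\sum_{j,t}\tau^{i\bar j}_{ri\bar t}E_{j't'}
-\sum_{i,s}\tau^{i\bar j}_{rs\bar j}E_{si},
$$
and the $\bar\ee$-component of $\partial^*\tau(e_{s\bar t})$ is
$\tau^{i\bar j}_{is\bar t}e_{\bar j}$. The other components are conjugate to
these. So $\partial^*\tau=0$ says that all three traces vanish.
\end{proof}

\section{The canonical Cartan connection}

\subsection{Free CR distributions and adapted forms}
We recall the objects studied in \cite{SS}.

\begin{df}
A \emph{free CR distribution of dimension $n$} on a manifold $M$ of
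dimension $2n+n^2$ is a subbundle $D\subset TM$ of rank $2n$ with a complex
structure $J$, such that the Levi bracket $\mathcal L:\Lambda^2D\to TM/D$ is
onto and satisfies $\mathcal L(J\xi,J\eta)=\mathcal L(\xi,\eta)$.
\end{df}

The last condition means that $\mathcal L$ vanishes on $\Lambda^2D^{1,0}$
and $\Lambda^2D^{0,1}$. Counting dimensions, we obtain an isomorphism
\begin{equation}\label{levi}
\mathcal L:D^{1,0}\otimes D^{0,1}\to(TM/D)\otimes\C .
\end{equation}
By a \emph{frame} we mean a frame $X_1,\dots,X_n$ of $D^{1,0}$ over an open
set $U$. By \eqref{levi}, the fields $X_i$, $X_{\bar j}=\overline{X_j}$ and
$X_{i\bar j}=[X_i,X_{\bar j}]$ form a basis of $TU\otimes\C$. Sending them to
$e_i$, $e_{\bar j}$ and $e_{i\bar j}$ defines a real coframe
$\theta:TU\to\g_-$. We use $\theta$ to identify $\g$-valued $k$-forms on $U$
with functions $U\to C^k$. The form $c=d\theta+\frac12[\theta,\theta]$
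satisfies
\begin{equation}\label{c}
c(\xi,\eta)=[\theta\xi,\theta\eta]-\theta([\xi,\eta])
\end{equation}
on the basis fields. The only part of $C^2$ of non-positive homogeneity is
$\Hom(\Lambda^2\g_{-1},\g_{-2})$, and there $c$ vanishes by construction. So
$c$ has values in $C^2_{\ge1}$.

We describe a Cartan geometry of type $(G,P)$ by the pullbacks of its
connection along local sections, cf.\ \cite[Chapter 5]{Sh}. These are
$\g$-valued one-forms $\om$ whose $\g_-$-part $\om_-$ is a coframe. On
overlaps they are related by a cocycle of $P$-valued functions $p$, acting by
$$
\om^p=\Ad(p^{-1})\om+p^{-1}dp .
$$
Conversely, such forms and such a cocycle define a principal $P$-bundle with
a Cartan connection. The curvature function $\kappa:U\to C^2$ is given by
$$
\Om=d\om+\tfrac12[\om,\om]=\kappa(\om_-,\om_-),
$$
and it transforms by the action of $P$ on $\Lambda^2(\g/\pp)^*\otimes\g$. The
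geometry is \emph{regular} if $\kappa$ has values in $C^2_{\ge1}$, and
\emph{normal} if $\partial^*\kappa=0$. It \emph{induces} $(D,J)$ if $\om_-$
maps $D$ complex linearly onto $\g_{-1}$. All three conditions are invariant
under $\om\mapsto\om^p$.

A form $\om$ inducing $(D,J)$ determines the frame $X_i=\om_-^{-1}(e_i)$.
For sections $\xi,\eta$ of $D$, the $\g_{-2}$-component of $\Om(\xi,\eta)$
is $(\theta_{-2}-\om_{-2})([\xi,\eta])$, where the subscripts refer to the
values. So regularity means $\om_{-2}=\theta_{-2}$. Consequently the regular
forms inducing $(D,J)$ are exactly the forms
$$
\om=\theta+\ph,\qquad \ph:U\to C^1_{\ge1},
$$
with $\theta$ coming from some frame. We call them \emph{adapted} to that
frame. If $p$ is written as in \eqref{P}, then passing to $\om^p$ changes
the frame by the factor $g_0$ alone.

\begin{lem}\label{lem3}
Let $\om=\theta+\ph$ be adapted and let $r\ge1$. The following hold modulo
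terms of homogeneity greater than $r$.
\begin{enumerate}
\item[(a)] Adding $\psi:U\to C^1_{\ge r}$ to $\om$ adds $\partial\psi$ to
$\kappa$.
\item[(b)] Passing to $\om^{\exp Z}$, with $Z:U\to\g_r$, adds $\partial Z$
to $\ph$.
\item[(c)] If $\kappa$ has values in $C^2_{\ge r}$, then $\partial\kappa=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $\g$-valued form $\Psi$ of homogeneity at least $r$ satisfies
\begin{equation}\label{lead}
d\Psi+[\om,\Psi]\equiv\partial\Psi
\end{equation}
modulo homogeneity greater than $r$. Indeed, differentiating the
coefficients of $\Psi$ adds an argument and so raises the homogeneity.
Differentiating the factors $\theta$ gives $d_0\Psi$, up to terms containing
$c$. Finally $[\theta,\Psi]=A\Psi$, while $[\ph,\Psi]$ has higher homogeneity.

The function $\kappa$ arises from $\Om$ by substituting
$\theta\circ\om_-^{-1}$ in the arguments, and this map is the identity plus
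terms of positive homogeneity. So $\kappa$ and $\Om$ have the same lowest
component, and (c) follows from \eqref{lead} and the Bianchi identity
$d\Om+[\om,\Om]=0$. In (a), the form $\Om$ changes by
$d\psi+[\om,\psi]+\frac12[\psi,\psi]\equiv\partial\psi$. The substitution
changes in homogeneity at least $r$, which affects $\kappa$ only in
homogeneity greater than $r$, by regularity. For (b), apply \eqref{lead} to
$\om^{\exp Z}\equiv\om+dZ+[\om,Z]$.
\end{proof}

\subsection{Normalization}
The invertibility of $\square$ now gives a distinguished form for each frame.

\begin{lem}\label{lem4}
Every frame over $U$ has exactly one adapted form $\theta+\ph$ with
$\partial^*\kappa=0$ and $\partial^*\ph=0$. Any two normal adapted forms on
$U$, for the same frame or for different ones, are related by exactly one
function $p:U\to P$.
\end{lem}

\begin{proof}
The images of $\partial$ and $\partial^*$ are orthogonal, and
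$\partial\partial^*\ph=0$ implies $\partial^*\ph=0$. So the two conditions
are equivalent to the single equation
$$
\partial^*\kappa+\partial\partial^*\ph=0
$$
in $C^1_{\ge1}=C^1_1\oplus\dots\oplus C^1_4$. By Lemma \ref{lem3}(a), its
component of homogeneity $r$ is
$$
\square\ph_r=-\partial^*\kappa^{(r)}_r,
$$
where $\kappa^{(r)}$ is the curvature function of
$\theta+\ph_1+\dots+\ph_{r-1}$. By Lemma \ref{lem1}, these four equations
have a unique solution $\ph_1,\dots,\ph_4$, and it is smooth. Call the
resulting form $\om^\circ$.

For the second claim it suffices to show that each normal adapted form $\om$
satisfies $\om^p=\om^\circ$ for exactly one $p$. Write $p$ as in \eqref{P}.
Agreement of the frames determines $g_0$. Since normality is preserved, the
only remaining condition on $\om^p=\theta+\ph$ is the vanishing of
$\partial^*\ph$, which has values in $\g_1\oplus\g_2$. By Lemma
\ref{lem3}(b), the factor $\exp Z_r$ adds $\square Z_r$ to $\partial^*\ph_r$
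and does not change the lower components. By Lemma \ref{lem1}, there is
exactly one choice of $Z_1$, and then of $Z_2$.
\end{proof}

\subsection{The theorem of Schmalz and Slov\'ak}
As usual, the \emph{fundamental invariants} of a regular normal geometry are
the components of its harmonic curvature, the image of $\kappa$ in
$\ker\partial^*/\im\partial^*\cong\ker\square$. The Nijenhuis tensor on $D$ is
$$
N(\xi,\eta)=[\xi,\eta]-[J\xi,J\eta]+J([J\xi,\eta]+[\xi,J\eta]).
$$
A smooth map $F:M\to M'$ between free CR distributions \emph{respects the
distributions} if $dF(D_x)=D'_{F(x)}$ for all $x$. Remark \ref{rem1} explains
why a mere inclusion is not enough.

\begin{thm}[{\cite[Theorem 1]{SS}}]\label{thm1}
Let $(D,J)$ be a free CR distribution of dimension $n>1$ on $M$.
\begin{enumerate}
\item It is induced by a regular normal Cartan geometry of type $(G,P)$,
which is unique up to a unique isomorphism over the identity of $M$.
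\item The harmonic curvature is the homogeneity one component $\kappa_1$.
For $n>2$ it consists of a single tensor $\tau$, the totally trace-free
torsion with values in
$\mathcal T\subset\Hom(\g_{-1}\otimes\g_{-2},\g_{-2})$. For $n=2$ it consists
of $\tau$ and the Nijenhuis tensor, and the latter vanishes if the structure
comes from an embedding $M\subset\C^6$. The structure is locally isomorphic
to $Q$ if and only if these invariants vanish.
\item A smooth map $F:M\to M'$ between free CR distributions which respects
the distributions is, on each connected component of $M$, a CR map or a
conjugate CR map. It is enough to assume that $dF(D)\subset D'$ and that
$dF|_D$ has real rank greater than two everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Cover $M$ by domains of frames and take the normal forms of Lemma
\ref{lem4}. The same lemma provides transition functions on the overlaps,
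and their uniqueness implies the cocycle condition. This defines the
geometry. Given two such geometries, the unique functions relating the local
forms of one to those of the other are compatible with both cocycles, again
by uniqueness. They define the only isomorphism over the identity.

(2) Suppose that $\kappa$ has values in $C^2_{\ge r}$. Then $\kappa_r$ is
harmonic, by normality and Lemma \ref{lem3}(c). For $r=1$, Lemma \ref{lem2}
shows that $\kappa_1$ has values in $\mathcal T\oplus\mathcal N$ and is the
whole harmonic curvature. It is a tensor, because $\exp\pp_+$ acts trivially
on $C^2_{\ge1}/C^2_{>1}$. Let $\tau$ be its component in $\mathcal T$.

If $\kappa_1=0$, the same two lemmas give $\kappa_2=0$, $\kappa_3=0$, and so
on. Then $\Om=0$, so locally $\om=g^{-1}dg$ for a map $g:U\to G$. The
projection of $g$ to $Q$ is a local diffeomorphism preserving $(D,J)$.
Conversely, the Maurer--Cartan form is a regular normal connection on $Q$,
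so by (1) a structure locally isomorphic to $Q$ has $\kappa=0$.

It remains to identify the component in $\mathcal N$. The form $\theta$ is
itself adapted, with curvature $c$. Thus Lemma \ref{lem3}(a) gives
\begin{equation}\label{k1}
\kappa_1=c_1+\partial\ph_1 .
\end{equation}
Since $\ph_1(\g_{-1})\subset\g_0$ and $\g_0$ preserves $\ee$, we have
$\partial\ph_1(e_r,e_s)\in\ee$. By \eqref{c}, the $\bar\ee$-component of
$\kappa_1(e_r,e_s)$ is therefore
$$
-\theta\bigl([X_r,X_s]^{0,1}\bigr)=-\tfrac14\theta\bigl(N(X_r,X_s)\bigr).
$$
Moreover $N(X_r,X_{\bar s})=0$. So the component of $\kappa_1$ in
$\Lambda^2\ee^*\otimes\bar\ee$ and its conjugate is $-\frac14N$. For embedded
$M$, the bundle $D^{1,0}$ is the intersection of $TM\otimes\C$ with the
ambient holomorphic tangent bundle. It is involutive, and so $N=0$.

(3) The map $dF$ intertwines the Levi brackets, because $F^*$ commutes with
$d$ and takes forms annihilating $D'$ to forms annihilating $D$. At a point,
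write $dF(X)=\lambda X+\mu X$ for $X\in D^{1,0}$, where $\lambda X$ has type
$(1,0)$ and $\mu X$ has type $(0,1)$. For $X,Y\in D^{1,0}$ we have
$\mathcal L(X,Y)=0$, and so \eqref{levi} on $M'$ gives
$$
\lambda X\otimes\mu Y=\lambda Y\otimes\mu X .
$$
If both $\lambda$ and $\mu$ are non-zero, choose $X$ outside their kernels.
The identity then shows that every $dF(Y)$ is a multiple of $dF(X)$, so
$dF|_D$ has real rank at most two. This is excluded, and hence exactly one
of $\lambda$, $\mu$ vanishes at each point. The sets $\{\mu=0\}$ and
$\{\lambda=0\}$ are closed and disjoint, so each is a union of components of
$M$. The map $F$ is CR on the first set and conjugate CR on the second.
\end{proof}

The identification of $N$ in this proof holds for all $n$. Since
$\mathcal N=0$ for $n>2$, we also recover \cite[Corollary 3]{SS}.

\begin{cor}
If $n>2$, the complex structure of a free CR distribution is integrable.
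\end{cor}

\section{The torsion in terms of a frame}

The explicit form of $\tau$, which is Theorem 2 of \cite{SS}, needs no
further normalization. For an arbitrary frame, define structure functions by
$$
[X_r,X_{s\bar t}]\equiv-f^{i\bar j}_{rs\bar t}\,X_{i\bar j}
\mod D\otimes\C .
$$
Round brackets around indices denote symmetrization.

\begin{thm}\label{thm2}
For all $n>1$, the invariant $\tau$ is the totally trace-free part of
$f^{i\bar j}_{(rs)\bar t}$. Explicitly,
\begin{align*}
\tau^{i\bar j}_{rs\bar t}&=h^{i\bar j}_{rs\bar t}
-\frac1{n+1}\bigl(\delta^i_r\,h^{l\bar j}_{ls\bar t}
+\delta^i_s\,h^{l\bar j}_{lr\bar t}\bigr),\\
h^{i\bar j}_{rs\bar t}&=f^{i\bar j}_{(rs)\bar t}
-\frac1n\,\delta^{\bar j}_{\bar t}\,f^{i\bar l}_{(rs)\bar l}.
\end{align*}
\end{thm}

\begin{proof}
In \eqref{k1}, the cochain $\kappa_1$ is harmonic, while $\partial\ph_1$ is
orthogonal to all harmonic cochains. Hence $\tau$ is the orthogonal
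projection of $c_1$ to $\mathcal T$. By \eqref{c}, the component of $c_1$ in
$\Hom(\g_{-1}\otimes\g_{-2},\g_{-2})$ has the coefficients
$f^{i\bar j}_{rs\bar t}$. The displayed formulae symmetrize this tensor and
then remove the traces in the barred and the unbarred indices. The last two
operations are commuting orthogonal projections on the symmetric tensors,
and the intersection of their images is $\mathcal T$.
\end{proof}

\begin{rem}\label{rem1}
The last assertion of \cite[Theorem 1]{SS} is stated for smooth maps
respecting the distributions, and its proof treats them as morphisms of the
underlying structures. Some condition on the rank is indeed necessary, and
the one in Theorem \ref{thm1}(3) is sharp. Write the elements of $\g_-$ as
pairs $(z,W)$, with $W$ skew-Hermitian. Let $R$ be an area and orientation
preserving real linear map of $\C$ which is not complex linear. Then
$$
(z,W)\mapsto\bigl((Rz_1,0,\dots,0),\ \diag(W_{11},0,\dots,0)\bigr)
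$$
is an endomorphism of the Lie algebra $\g_-$. The induced endomorphism of
the group $\exp\g_-$ maps the left invariant free CR distribution into
itself with rank two, and it is neither CR nor conjugate CR.
\end{rem}

\end{document}
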